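\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\bbZ{{\mathbb Z}}
\def\bbR{{\mathbb R}}
\def\bbE{{\bf E}}
\def\bbP{{\bf P}}
\def\GG{{\mathcal G}}
\def\RR{{\mathcal R}}
\def\CC{{\mathcal C}}
\def\EE{{\mathcal E}}
\def\HH{{\mathcal H}}
\def\QQ{{\mathcal Q}}
\def\0{{\bf 0}}
\def\I{{\bf 1}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{An exact criterion for the subcritical phase\\ of the frog model on transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the frog model with death, with survival parameter~$p$ and an
i.i.d.\ number~$\eta$ of particles per site. On every infinite transitive graph
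we find a necessary and sufficient condition on~$\eta$ for the critical
parameter~$p_c$ to be positive. If the volume growth~$V$ is superlinear, the
condition is that $V(c\log n)\bbP[\eta\ge n]$ is bounded for some $c>0$.
In that case we also determine $\log(1/p_c)$ up to absolute constant factors and
an additive term logarithmic in the degree. On $\bbZ^d$, $d\ge2$, there is a
phase transition if and only if $\bbP[\eta\ge n]=O((\log n)^{-d})$.
\end{abstract}

\section{Introduction and results}

In the frog model with death, each site of a graph starts with a random number of
sleeping particles, and those at the root are woken. An active particle moves as
a simple random walk, dies with probability $1-p$ before each step, and wakes the
particles at every site it visits. We ask for which initial laws the process dies
out when $p$ is small.

The model without death first appeared in Telcs and Wormald~\cite{TW}. The phase
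transition in~$p$ was studied by Alves, Machado and Popov~\cite{AMP}. With $\eta$
the number of particles per site, they proved that the critical parameter~$p_c$
is less than~$1$ on $\bbZ^d$, $d\ge2$, and on regular trees of degree at least
three. On these trees they showed that $p_c>0$ exactly when
$\bbE\eta^\delta<\infty$ for some $\delta>0$. On $\bbZ^d$ they obtained
\begin{equation}\label{old}
\begin{array}{ll}
p_c>0 &\mbox{if } \bbE(\log(\eta\vee1))^d<\infty,\\[2pt]
p_c=0 &\mbox{if } \bbP[\eta\ge n]\ge(\log n)^{-\beta}
       \mbox{ for some $\beta<d$ and all large $n$}
\end{array}
\end{equation}
(Theorems 1.3 and 1.12 there). On a general graph they proved $p_c>0$ when
$\bbE\eta<\infty$. The numerical bounds on trees have since been improved, see
e.g.\ \cite{LMP,GP}. Angel, de la Riva, Hermon and Shi~\cite{ARHS} and M\"onch
and Klippel~\cite{MK} studied existence, sharpness and regularity of the
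transition on transitive graphs, for a variant with Poisson~$\eta$. To our
knowledge the gap in~(\ref{old}) has remained open, and no criterion was known on
general transitive graphs. We give one here. It shows that neither condition
in~(\ref{old}) is necessary.

We now fix notation. Throughout, $\GG$ is an infinite, connected, locally finite,
vertex-transitive simple graph, with degree~$\Delta$ and root~$\0$. The ball of
radius~$r$ about~$x$ is $B(x,r)$, and $V(r)=|B(x,r)|$. The growth is
{\it superlinear\/} if $V(r)/r$ is unbounded, and {\it linear\/} otherwise. The
graph $\GG^r$ has the same sites as~$\GG$, two of them being adjacent when their
distance is at most~$r$.

The numbers of particles $\eta(x)$ are independent copies of a nonnegative
integer-valued variable~$\eta$ with $\bbP[\eta\ge1]>0$. Each particle has its own
independent walk and geometric lifetime. Let $\RR_x$ consist of $x$ and all the
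sites that the particles of~$x$ would visit if woken. These sets are independent,
and they are finite when $p<1$. The set $\CC$ of visited sites consists of the
endpoints of the sequences $\0=x_0,x_1,\dots,x_n$ with $x_{i+1}\in\RR_{x_i}$. The
process {\it survives\/} if there are active particles at all times. For $p<1$
this means that $\CC$ is infinite. Put
\[
p_c(\GG,\eta)=\inf\{p:\bbP[\mbox{the process survives}]>0\}.
\]
There is a {\it phase transition\/} if $0<p_c(\GG,\eta)<1$. We state the results
next and prove them in Section~\ref{proofs}.

\subsection{Extinction and survival}

\begin{thm}\label{main}
Let $\GG$ have superlinear growth. Then $p_c(\GG,\eta)>0$ if and only if
\begin{equation}\label{crit}
\sup_{n\ge1}V(c\log n)\,\bbP[\eta\ge n]<\infty\qquad\mbox{for some }c>0 .
\end{equation}
In particular, on $\bbZ^d$, $d\ge2$, there is a phase transition if and only if
\begin{equation}\label{critZ}
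\sup_{n\ge1}\,(\log n)^d\,\bbP[\eta\ge n]<\infty .
\end{equation}
\end{thm}

On graphs of exponential growth, (\ref{crit}) says that $\bbE\eta^\delta<\infty$
for some $\delta>0$, so the classification of~\cite{AMP} for trees is a special
case. On $\bbZ^d$ it allows $\bbP[\eta\ge n]\sim(\log n)^{-d}$. For this law
$\bbE|\RR_{\0}|=\infty$ for every $p>0$. The branching process used
in~\cite{AMP} then has infinite mean, and yet the frog model dies out for
small~$p$.

For linear growth the answer is different. It follows quickly from a theorem of
Junior, Machado and Zuluaga~\cite{JMZ}, and we include it to complete the
classification. Let
\[
\kappa=\liminf_{n\to\infty}\frac{\bbE\min\{\log(\eta\vee1),n\}}{\log n}.
\]

\begin{thm}\label{linear}
Let $\GG$ have linear growth. Then $p_c(\GG,\eta)=1$ if $\kappa=0$,
$0<p_c(\GG,\eta)<1$ if $0<\kappa<\infty$, and $p_c(\GG,\eta)=0$ if
$\kappa=\infty$.
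\end{thm}

\subsection{The order of $p_c$}

Theorem~\ref{main} comes from a two-sided estimate. Define
\[
\Lambda=\inf\Big\{\lambda>0:\ \bbP[\eta>e^{\lambda r}]\le\frac1{V(r)}
\mbox{ for all integers }r\ge1\Big\}\in[0,\infty].
\]

\begin{thm}\label{bounds}
There is an absolute constant $K$ such that, for every $\GG$ of superlinear
growth and every~$\eta$,
\[
(\Delta+1)^{-7}e^{-216\Lambda}\le p_c(\GG,\eta)\le(\Delta+1)^2e^{-\Lambda/K}.
\]
\end{thm}

Thus $\log(\Delta/p_c)$ and $\Lambda+\log\Delta$ agree up to absolute constant
factors.

\medskip\noindent{\it Remark.}
Since the constants are absolute, the dimension may vary. Suppose that
$-\log\bbP[\log\eta>t]\asymp t^a$ for $t\ge1$, where $0<a<1$. On $\bbZ^d$ we have
$\log V(r)\le C_ad^{1-a}r^a$ and $V(d)\ge2^d$, so $\Lambda\asymp d^{1/a-1}$. Hence
$\log(1/p_c(\bbZ^d,\eta))\asymp d^{1/a-1}$ as $d\to\infty$. For such laws
\cite{AMP} gives $p_c\to0$ with no rate.

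\medskip
The two bounds rest on the following two statements about percolation.

\begin{prop}\label{sub}
Let $(\rho_x)$ be i.i.d.\ nonnegative integer-valued variables with
$\bbP[\rho_x\ge r]\le1/(9V(4r))$ for all integers $r\ge1$. Draw an oriented edge
from each~$x$ to every site of $B(x,\rho_x)$. Then almost surely only finitely
many sites can be reached from~$\0$.
\end{prop}

\begin{prop}\label{super}
There is an absolute integer $K$ with the following property. If $\GG$ has
superlinear growth and $r\ge1$ is an integer, then site percolation on
$\GG^{Kr}$ with parameter $1/(2V(r))$ has an infinite cluster.
\end{prop}

Orientation matters in Proposition~\ref{sub}. The unoriented Boolean model in
$\bbR^d$ has a subcritical phase only if the mean volume of a ball is finite, see
Hall~\cite{Hall} and Gou\'er\'e~\cite{Gou}. Like Hall, we sort the balls by
radius and count chains of them. Results close to Proposition~\ref{super} are
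known for bond percolation. Spanos and Tointon~\cite{ST} treated $\GG^r$ for
polynomial growth. Hartarsky, Severo and Teixeira~\cite{HST} proved that the bond
threshold is at most $C/\Delta$ for all transitive graphs of superlinear growth.
We need sites, because the large piles of particles sit at sites. Our proof uses
spectral sparsification to reduce the problem to a theorem of Easo, Severo and
Tassion~\cite{EST}.

\subsection{The transition to recurrence}

As in~\cite{AMP}, call the model {\it recurrent\/} if $\0$ is visited infinitely
often with positive probability. Let $p_u(\GG,\eta)$ be the infimum of the~$p$
for which this holds, with $\inf\emptyset=1$. Then $p_u\ge p_c$.

\begin{thm}\label{rec}
Let $\GG$ have superlinear growth. Then $p_u(\GG,\eta)=0$ if and only
if~{\rm(\ref{crit})} fails.
\end{thm}

On $\bbZ^d$ we can decide the existence of both transitions for every~$\eta$.

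\begin{thm}\label{three}
Let $\GG=\bbZ^d$, $d\ge2$.
\begin{itemize}
\item[\rm(i)] If $\bbE(\log(\eta\vee1))^d<\infty$, then $0<p_c<p_u=1$.
\item[\rm(ii)] If $\bbE(\log(\eta\vee1))^d=\infty$ and~{\rm(\ref{critZ})} holds,
then $0<p_c\le p_u<1$.
\item[\rm(iii)] If~{\rm(\ref{critZ})} fails, then $p_c=p_u=0$.
\end{itemize}
\end{thm}

Part~(i) is due to Alves, Machado and Popov
\cite[Theorems 1.3, 1.4 and 1.10]{AMP}. We do not know whether $p_c=p_u$ in
case~(ii). On general graphs of superlinear growth our results concern the
positivity and the size of~$p_c$. The question whether $p_c<1$ for every~$\eta$
is not treated here.

\section{Proofs}\label{proofs}

\subsection{Preliminaries}

For integers $k,r\ge1$ we have
\begin{equation}\label{vol}
V(r)\le(\Delta+1)^r,\qquad V(3kr)\ge kV(r).
\end{equation}
For the second bound, place $k$ disjoint balls of radius~$r$ along a geodesic ray.

Call a site $x$ {\it $s$-good\/} if $\RR_x\supset B(x,s)$. Different sites are
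$s$-good independently.

\begin{lem}\label{cover}
Let $0<p<1$, and let $k\ge1$ be an integer with
$\Lambda>k\log((\Delta+1)^2/p)$. Then there is an integer $r\ge1$ such that
$\bbP[\0\mbox{ is $kr$-good}\,]\ge1/(2V(r))$.
\end{lem}

\noindent{\it Proof.}
Let $\lambda=k\log((\Delta+1)^2/p)$. As $\lambda<\Lambda$, there is $r$ with
$\bbP[\eta>e^{\lambda r}]>1/V(r)$. One particle from~$\0$ visits a given site of
$B(\0,kr)$ with probability at least $(p/\Delta)^{kr}$. Put
$\tau=(\Delta+1)^{kr}$, so that $e^{\lambda r}(p/\Delta)^{kr}\ge\tau\ge V(kr)$.
Given $\eta(\0)>e^{\lambda r}$, some site of the ball is missed with probability
at most $\tau e^{-\tau}<1/2$. \qed

\medskip
Proposition~\ref{super} uses three published theorems. The first is
\cite[Corollary 2.4]{TT}, with exponent~$4$.

\begin{lem}[Tessera, Tointon]\label{TTlem}
There are absolute integers $n_0,J$ such that the following holds. If
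$V(n)\le n^4V(1)$ for some $n\ge n_0$, then $\Gamma=\Aut(\GG)$ has a normal
subgroup~$H$ such that $\Gamma/H$ is finitely generated, is quasi-isometric
to~$\GG$, has a nilpotent subgroup of index at most~$J$, and acts on the set of
$H$-orbits with finite stabilizers.
\end{lem}

\begin{lem}[Easo, Severo, Tassion~\cite{EST}]\label{ESTlem}
For each $\eps>0$ there is $a<\infty$ such that the following holds. Suppose that
in an infinite, connected, locally finite graph the effective conductance from
every vertex to infinity is at least~$\eps$. Then each vertex is separated from
infinity by at most $a^n$ minimal edge cutsets of size~$n$, for all $n\ge1$.
\end{lem}

By the Peierls argument, bond percolation on such a graph has an infinite cluster
when edges are closed with probability at most $1/(3a)$.

The third is \cite[Corollary 1.5]{MSS}, stated here for quadratic forms.

\begin{lem}[Marcus, Spielman, Srivastava]\label{MSSlem}
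Let $(\ell_i)$ be a finite family of linear forms on a finite-dimensional real
space. Suppose that $\QQ=\sum_i\ell_i^2$ is positive definite and
$\ell_i^2\le\delta\QQ$ for all~$i$. Then the family splits into two parts, each
with sum of squares at most $\frac12(1+\sqrt{2\delta})^2\QQ$.
\end{lem}

We iterate it in the manner of Nitzan, Olevskii and Ulanovskii~\cite{NOU}.

\begin{lem}\label{halve}
In the setting of Lemma~\ref{MSSlem}, with $\delta\le1$, some subfamily satisfies
$\delta\QQ\le\sum\ell_i^2\le C_0\delta\QQ$, where $C_0$ is absolute.
\end{lem}

\noindent{\it Proof.}
Suppose that a subfamily has sum of squares between $\alpha\QQ$ and $\beta\QQ$,
and that $x=\sqrt{\delta/\alpha}\le1/10$. Split it by Lemma~\ref{MSSlem}, with
$x^2$ in place of~$\delta$. Since $(1+\sqrt2x)^2\le1+4x$, both parts have sum of
squares between $\frac12(1-4x)\alpha\QQ$ and $\frac12(1+4x)\beta\QQ$. Start from
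$\alpha=\beta=1$ and repeat until $\alpha<100\delta$. Each step multiplies
$\alpha$ by a factor in $[0.3,0.5]$, so the final $\alpha$ is at least~$\delta$.
The values of~$x$ used grow at least geometrically and are at most $1/10$. Hence
$\beta/\alpha=\prod(1+4x)/(1-4x)$ is bounded by an absolute constant. \qed

\subsection{Percolation of balls}

\noindent{\it Proof of Proposition~\ref{sub}.}
We first choose radii at which the boundary layers of a ball are thin. For
$k\ge0$ let $W_k=V(2^{k+2})$, and let $r_k$ minimize $V(t)-tW_k/2^{k+1}$ over the
integers $0\le t\le2^{k+2}$. This function equals $-W_k$ at $t=2^{k+2}$ and
exceeds $-W_k$ for $t\le2^{k+1}$. So $2^{k+1}<r_k\le2^{k+2}$, and by minimality
\begin{equation}\label{thin}
V(r_k)-V(r_k-s)\le sW_k/2^{k+1}\qquad\mbox{for integers }0\le s\le r_k .
\end{equation}
Say that $x$ has {\it type\/}~$k$ if $2^k\le\rho_x<2^{k+1}$. This has probability
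at most $1/(9W_k)$. Put $B_x=B(x,r_k)$ if $x$ has type~$k$, and $B_x=\{x\}$ if
$\rho_x=0$. It is enough to treat the larger oriented graph in which $x$ points to
every site of~$B_x$.

Say that $(y,j)$ {\it follows\/} $(x,k)$ if $y\in B(x,r_k)$ and
$B(y,r_j)\not\subset B(x,r_k)$. This forces $r_k-2^{j+2}<\dist(x,y)\le r_k$.
Using~(\ref{thin}) when $j<k$, we see that for given $x,k,j$ the number of
such~$y$ is at most
\[
W_k\min\{1,2^{j-k+1}\}.
\]

Suppose that infinitely many sites can be reached from~$\0$. Out-degrees are
finite, so for every $n$ there is an oriented path $\0=x_0,\dots,x_{n+1}$ that is
a shortest one between its endpoints. Its sites are distinct, and $x_0,\dots,x_n$
have types $k_0,\dots,k_n$. For $i<n$ we have
$x_{i+2}\in B_{x_{i+1}}\setminus B_{x_i}$, so $(x_{i+1},k_{i+1})$ follows
$(x_i,k_i)$. For fixed~$k_0$, the expected number of sequences of distinct sites
$x_1,\dots,x_n$ whose types satisfy these conditions is at most
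\[
\sum_{k_1,\dots,k_n}\prod_{i=1}^n\frac{W_{k_{i-1}}}{9W_{k_i}}
 \min\{1,2^{k_i-k_{i-1}+1}\}
\le\frac{W_{k_0}}{9^n}\Big(\sum_{l\in\bbZ}2^{-l/2}\min\{1,2^{l+1}\}\Big)^n .
\]
Here the ratios telescope, and we used $W_{k_n}\ge2^{(k_n-k_0)/2}$. The last sum
equals $4+3\sqrt2<9$, so the bound tends to zero for each~$k_0$. \qed

\medskip
We turn to Proposition~\ref{super}. In the next two lemmas, sums run over ordered
pairs. The first lemma applies to graphs of fast growth. It averages over balls,
as in Coulhon and Saloff-Coste~\cite{CS}, but the kernel is built from geodesics
so that the constant does not depend on the degree.

\begin{lem}\label{kernel}
Suppose that $V(n)\ge n_0^{-4}n^4V(1)$ for all $n\ge1$. Then there is a function
$q(y,z)\ge0$, vanishing when $\dist(y,z)>1$, such that $\sum_zq(y,z)\le1$ and
\begin{equation}\label{cap}
\sum_{y,z}q(y,z)(f(y)-f(z))^2\ge2\eps\sum_{y\in Q}f(y)^2
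\end{equation}
for every finitely supported $f$ and every set $Q$ with $|Q|\le2V(1)$. Here
$\eps\in(0,1]$ is absolute.
\end{lem}

\noindent{\it Proof.}
Let $m(x)$ be the Haar measure of the stabilizer of $x$ in $\Gamma=\Aut(\GG)$.
(For Cayley graphs $m$ is constant.) The ratio $m(y)/m(x)$ is $\Gamma$-invariant.
The mass transport principle \cite[Section 8.2]{LP} states that
\begin{equation}\label{mtp}
m(x)\sum_yF(x,y)=\sum_ym(y)F(y,x)
\end{equation}
for every $\Gamma$-invariant $F\ge0$. In particular, $m$ is stationary for every
invariant Markov kernel, and
\[
M_n(x,y)=\frac{m(y)}{m(x)V(n)}\I\{\dist(x,y)\le n\}
\]
is such a kernel. Write $\|\cdot\|_m$ for the norm of $\ell^2(m)$.

Define a random path $X_0=x,X_1,\dots,X_n$ as follows. Choose $X_n$ with law
$M_n(x,\cdot)$, follow a uniformly chosen geodesic from $x$ to it, and then stay
there. By stationarity, $\sum_xm(x)\bbP_x[X_i=y]=m(y)$ for each~$i$. So
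\[
P_n(y,z)=\frac1{n\,m(y)}\sum_x\sum_{i=0}^{n-1}m(x)\bbP_x[X_i=y,X_{i+1}=z]
\]
is an invariant Markov kernel that vanishes when $\dist(y,z)>1$. For finitely
supported~$g$ put $\EE_n(g)=\sum_{y,z}m(y)P_n(y,z)(g(y)-g(z))^2$. By
Cauchy--Schwarz,
\begin{equation}\label{poinc}
\|g-M_ng\|_m^2\le\sum_xm(x)\bbE_x(g(X_0)-g(X_n))^2\le n^2\EE_n(g).
\end{equation}

Let $T_0$ be the identity and $T_j=M_2M_4\cdots M_{2^j}$. For $j\ge1$, the kernel
$m(x)T_j(x,y)/m(y)$ is the product of the uniform kernels on balls of radii
$2,4,\dots,2^j$. It is therefore at most $1/V(2^j)$. Jensen's inequality gives
$m(x)(T_jh(x))^2\le\|h\|_m^2/V(2^j)$. Summing over $x\in Q$, we get
\[
\|\I_QT_jh\|_m\le C\,4^{-j}\|h\|_m
\]
with an absolute $C\ge1$, and this also holds for $j=0$. Consequently
$g=\sum_{j\ge1}T_{j-1}(g-M_{2^j}g)$ on~$Q$. By~(\ref{poinc}),
\[
\|\I_Qg\|_m\le4C\sum_{j\ge1}2^{-j}\EE_{2^j}(g)^{1/2}
\le4C\Big(\sum_{j\ge1}2^{-j}\EE_{2^j}(g)\Big)^{1/2}.
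\]
So the invariant Markov kernel $P=\sum_{j\ge1}2^{-j}P_{2^j}$ satisfies
\begin{equation}\label{capm}
\EE(g):=\sum_{y,z}m(y)P(y,z)(g(y)-g(z))^2\ge4\eps\|\I_Qg\|_m^2,
\qquad\eps=\frac1{64C^2}.
\end{equation}

It remains to remove the weight~$m$. Put $t(y,z)=\sqrt{m(y)/m(z)}$ and
\[
\sigma=\sum_zP(y,z)\big(t(y,z)+t(y,z)^{-1}\big)\ge2,\qquad
q(y,z)=\frac{P(y,z)t(y,z)}{\sigma}.
\]
The number $\sigma$ does not depend on~$y$, and $\sum_zq(y,z)\le1$.
Applying~(\ref{mtp}) to $F=P/t$ gives
$\sum_yP(y,z)t(y,z)=\sum_yP(z,y)/t(z,y)$. Let $g=f/\sqrt m$ and
$\Sigma=\sum_{y,z}P(y,z)t(y,z)f(y)f(z)$. Expanding the squares,
\[
\sigma\sum_{y,z}q(y,z)(f(y)-f(z))^2=\sigma\|f\|_2^2-2\Sigma,
\qquad \EE(g)=2\|f\|_2^2-2\Sigma .
\]
The first expression thus equals $\EE(g)+(\sigma-2)\|f\|_2^2$. By~(\ref{capm})
this is at least $(4\eps+\sigma-2)\sum_Qf^2\ge2\eps\sigma\sum_Qf^2$. \qed

\medskip
The second lemma replaces many weak edges by a few edges of full strength.

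\begin{lem}\label{sparse}
Let $0<\eps\le1$. Let $w(u,v)\ge0$ be weights on the ordered pairs of a countable
set, each point lying in finitely many pairs of positive weight. Suppose that
$\sum_vw(u,v)\le1$ for all~$u$, and that
\[
\sum_{u,v}w(u,v)(f(u)-f(v))^2\ge\eps\|f\|_\infty^2
\]
for all finitely supported~$f$. Put $D=\lceil16C_0/\eps\rceil$. Then one can
select pairs of positive weight, at most $D$ with any given first coordinate, so
that in the unoriented simple graph $\HH$ they form, the effective conductance
from every point to infinity is at least $4/D$.
\end{lem}

\noindent{\it Proof.}
Fix a finite set~$F$. Let $F'$ consist of $F$ and all $u$ with $w(u,v)>0$ for
some $v\in F$. Choose an integer $N\ge8/\eps$ so large that
$\lfloor Nw(u,v)\rfloor\ge Nw(u,v)/2$ whenever $u\in F'$. For each $u\in F'$ take
$\lfloor Nw(u,v)\rfloor$ arcs from $u$ to~$v$, and add loops so that exactly $N$
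arcs leave~$u$.

Consider pairs of functions $(f,h)$, with $f$ supported in $F$ and $h$ defined
on~$F'$. To each arc $(u,v)$ attach the two linear forms $f(u)-f(v)\pm h(u)$. The
sum of the squares of all these forms is
\[
\QQ=2\sum_{\rm arcs}(f(u)-f(v))^2+2N\sum_{u\in F'}h(u)^2
\ge\eps N\|f\|_\infty^2+2N\|h\|_\infty^2 .
\]
Each square is at most $8\|f\|_\infty^2+2\|h\|_\infty^2\le\delta\QQ$, where
$\delta=8/(\eps N)\le1$. Take the subfamily given by Lemma~\ref{halve}.

Its upper bound, at $f=0$ and $h=\I_{\{u\}}$, shows that at most
$2NC_0\delta\le D$ chosen forms come from arcs leaving~$u$. Its lower bound, at
$h=0$, shows that the sum of $(f(u)-f(v))^2$ over the chosen forms is at least
$8\|f\|_\infty^2$. Select the pairs $u\ne v$ that carry a chosen form. An
unoriented edge carries at most $2D$ chosen forms. Hence
\begin{equation}\label{dir}
\sum_{\{u,v\}\in\HH}(f(u)-f(v))^2\ge\frac4D\|f\|_\infty^2
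\end{equation}
for all $f$ supported in~$F$.

Now let $F$ increase to the whole set, and pass to a subsequence along which the
selections converge pointwise. Each constraint involves finitely many pairs, so
in the limit (\ref{dir}) holds for all finitely supported~$f$. By Dirichlet's
principle this is the required bound on the conductances. \qed

\medskip\noindent{\it Proof of Proposition~\ref{super}.}
Give each site an independent Poisson number of {\it marks}, with mean $A/V(1)$.
We shall find absolute integers $A,K_0$ such that, whenever $\GG$ has superlinear
growth, the marked sites percolate in $\GG^{K_0}$. The proposition follows, with
$K=6AK_0$, by applying this to $\GG^{6Ar}$. Indeed, a site is then marked with
probability at most $A/V(6Ar)\le1/(2V(r))$, by~(\ref{vol}). We separate fast and
slow growth, as is done in~\cite{PS}.

\smallskip
{\it Case 1: $V(n)>n^4V(1)$ for all $n\ge n_0$.}
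Take a maximal set of sites at mutual distances at least~$3$, and assign every
site to a nearest one of them. Each class contains a ball of radius~$1$ and has
diameter at most~$4$. Split the classes into {\it cells\/} of cardinality between
$V(1)$ and $2V(1)$. With $q$ from Lemma~\ref{kernel}, put for cells $u,v$
\[
w(u,v)=\frac1{2V(1)}\sum_{y\in u,\,z\in v}q(y,z).
\]
Then $\sum_vw(u,v)\le1$. Applying~(\ref{cap}) to functions that are constant on
cells, with $Q$ a cell, we see that Lemma~\ref{sparse} applies. It gives a locally
finite graph $\HH$ on the cells and an absolute~$D$. Cells adjacent in $\HH$ are
at distance~$1$ in~$\GG$. Each edge of $\HH$ can be assigned to one of its ends so
that no cell receives more than $D$ edges. The components of $\HH$ are infinite
and satisfy the hypothesis of Lemma~\ref{ESTlem} with constant $4/D$.

Colour the marks independently and uniformly with $D$ colours. Give distinct
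colours to the edges assigned to a cell, and call such an edge open if that cell
contains a mark of its colour. By Poisson thinning the edges are independent, and
each is closed with probability at most $e^{-A/D}$. So for a large absolute~$A$
there is an infinite open self-avoiding path in~$\HH$. Its edges are opened by
distinct marks, and the marks of consecutive edges are at distance at most
$4+1+4+1+4=14$. Hence the marked sites percolate in $\GG^{14}$.

\smallskip
{\it Case 2: $V(n)\le n^4V(1)$ for some $n\ge n_0$.}
We project to the plane. The nilpotent group in Lemma~\ref{TTlem} has superlinear
growth, so it is not virtually cyclic. A finitely generated nilpotent group that
is not virtually cyclic maps onto~$\bbZ^2$. Thus there are a subgroup
$\Gamma'\le\Gamma$ of index at most~$J$ and a surjective homomorphism
$\varphi:\Gamma'\to\bbZ^2$ that factors through $\Gamma'/H$. Stabilizers of sites
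have finite image in $\Gamma'/H$, so $\varphi$ vanishes on them.

The group $\Gamma'$ has at most $J$ orbits. Choose representatives
$o_1=\0,o_2,\dots$ in $B(\0,J-1)$, and define $\pi(go_i)=\varphi(g)$ for
$g\in\Gamma'$. Let $S=\{g\in\Gamma':\dist(\0,g\0)\le2J\}$. The set $\varphi(S)$
is finite and symmetric. If $go_i$ and $g'o_j$ are neighbours, then
$g^{-1}g'\in S$. So the increments of $\pi$ along edges lie in $\varphi(S)$, and
$\varphi(S)$ spans~$\bbR^2$. Take as a basis $e_1,e_2$ of $\bbR^2$ two elements of
$\varphi(S)$ whose determinant is largest in absolute value. In these coordinates
$\varphi(S)\subset[-1,1]^2$, by Cramer's rule. We obtain two properties:
\begin{itemize}
\item along an edge, each coordinate of $\pi$ changes by at most~$1$;
\item from any site one can change $\pi$ by any of $\pm e_1,\pm e_2$ by moving a
distance at most $4J$. (Move from $go_i$ to $gso_i$ with a suitable $s\in S$.)
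\end{itemize}

In the new coordinates, let $Q_z=\pi^{-1}(4z+[-2,2)^2)$ for $z\in\bbZ^2$. These
sets are disjoint. If $x\in Q_z$ and $z'$ is a neighbour of~$z$, then at most
eight moves lead from $x$ to a site $x'$ with $\|\pi(x')-4z'\|_\infty\le1/2$. For
this site $B(x',1)\subset Q_{z'}$.

We now grow a cluster in $\bbZ^2$, as in the comparison with quotient graphs
in~\cite{BS}. Declare the origin open if $B(\0,1)$ contains a mark. Whenever an
open~$z$, with its mark at~$x$, has an untested neighbour~$z'$, declare $z'$ open
if $B(x',1)$ contains a mark, and choose one such mark. Each test uses a new set
$Q_{z'}$, so given the past it succeeds with probability $1-e^{-A}$. For a large
absolute~$A$ the cluster is infinite with positive probability. Then the marked
sites percolate in $\GG^{32J+1}$. \qed

\subsection{Extinction and survival}

Let $\rho_x$ be the largest number of steps that a particle from $x$ would make,
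with $\rho_x=0$ if $\eta(x)=0$. Then $\RR_x\subset B(x,\rho_x)$, and for $r\ge1$
\begin{equation}\label{rho}
\bbP[\rho_x\ge r]\le\bbE\min\{1,\eta p^r\}.
\end{equation}

\medskip\noindent{\it Proof of Theorem~\ref{bounds}.}
For the lower bound, assume $\Lambda<\infty$. Let $\lambda>\Lambda$ and
$p=(\Delta+1)^{-7}e^{-216\lambda}$. By~(\ref{rho}),
\[
\bbP[\rho_x\ge r]\le\bbP[\eta>e^{216\lambda r}]+e^{216\lambda r}p^r
\le\frac1{V(216r)}+(\Delta+1)^{-7r}.
\]
By~(\ref{vol}) and $\Delta\ge2$, each of the last two terms is at most
$1/(18V(4r))$. So the process dies out, by Proposition~\ref{sub}. Now let
$\lambda\downarrow\Lambda$.

For the upper bound, take $K$ from Proposition~\ref{super}, and let
$(\Delta+1)^2e^{-\Lambda/K}<p<1$. By Lemma~\ref{cover} there is $r$ such that the
$Kr$-good sites have density at least $1/(2V(r))$. They therefore percolate in
$\GG^{Kr}$. By transitivity, $\0$ lies in an infinite cluster of them with
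positive probability. That cluster is contained in~$\CC$. \qed

\medskip\noindent{\it Proof of Theorem~\ref{main}.}
By Theorem~\ref{bounds}, $p_c>0$ if and only if $\Lambda<\infty$. Suppose that the
supremum in~(\ref{crit}) is at most an integer~$k$, and let $\lambda=3k/c$. Taking
$n=\lceil e^{\lambda r}\rceil$ gives
\[
\bbP[\eta>e^{\lambda r}]\le k/V(3kr)\le1/V(r),
\]
so $\Lambda<\infty$. Conversely, let $\Lambda<\lambda<\infty$ and
$c=1/(2\lambda)$. If $r=\lfloor c\log n\rfloor\ge1$, then $n>e^{\lambda r}$, and
so $V(c\log n)\bbP[\eta\ge n]\le1$. If $r=0$ this bound is trivial.

On $\bbZ^d$ we have $V(r)\asymp r^d$, so (\ref{crit}) becomes~(\ref{critZ}).
Finally, $p_c(\bbZ^d,\eta)<1$ for $d\ge2$ by \cite[Theorem 1.4]{AMP}. \qed

\medskip\noindent{\it Proof of Theorem~\ref{linear}.}
Let $\xi_0,\xi_1,\dots$ be independent copies of a nonnegative integer-valued
variable~$\xi$ with $0<\bbP[\xi=0]<1$. Let $E$ be the event that for every
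$n\ge0$ some $k\le n$ has $k+\xi_k>n$. By~\cite{JMZ}, $\bbP[E]>0$ if and only if
$\sum_na_n<\infty$, where $a_n=\prod_{k=0}^n\bbP[\xi\le k]$. The sequence $a_n$ is
nonincreasing, and $-\log a_n=(1+o(1))\bbE\min\{\xi,n\}+O(1)$. Put
$\kappa_\xi=\liminf_n\bbE\min\{\xi,n\}/\log n$. It follows that $\bbP[E]>0$ if
$\kappa_\xi>1$, and $\bbP[E]=0$ if $\kappa_\xi<1$.

A transitive graph of linear growth is quasi-isometric to $\bbZ$ (by
Lemma~\ref{TTlem}, for instance). Hence it is recurrent, and all its sites lie
within bounded distance of a bi-infinite geodesic through~$\0$. So the spheres
about $\0$ have at most $b$ sites, for some $b<\infty$. Write
$L=\log(\eta\vee1)$, and let $0<p<1$.

Let $\xi_k$ be the maximum of $\rho_x$ over the sphere of radius~$k$, adding
independent copies to make exactly $b$ variables. Survival implies~$E$. Summing
(\ref{rho}) over $r\le n$ gives
\[
\bbE\min\{\xi,n\}\le b\,\bbE\min\Big\{\frac L{\log(1/p)},n\Big\}+\frac b{1-p}.
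\]
Thus $\kappa_\xi\le b\kappa/\log(1/p)$, and so $p_c\ge e^{-b\kappa}$.

Next let $u=u(p)\in(0,1)$ be the least probability that a particle visits a given
neighbour of its starting site. By recurrence, $u(p)\to1$ as $p\to1$. Fix a
geodesic ray $\0=x_0,x_1,\dots$. By the strong Markov property, a particle from
$x_k$ visits all of $x_{k+1},\dots,x_{k+j}$ with probability at least~$u^j$. So
$E$ implies survival for a suitably coupled sequence $(\xi_k)$ with
\[
\bbP[\xi\ge j]=\bbE\big(1-(1-u^j)^\eta\big)\ge\tfrac12\bbP[L\ge j\log(1/u)],
\qquad j\ge1 .
\]
Here $\kappa_\xi\ge\kappa/(2\log(1/u))$. The process therefore survives with
positive probability if $\kappa>2\log(1/u(p))$. This holds for all $p$ when
$\kappa=\infty$, and for $p$ near~$1$ when $\kappa>0$. \qed

\subsection{Recurrence}

Fix $0<p<1$ and put $h(x)=\bbP[\0\in\RR_x]$. The Green function of the killed walk
is symmetric and is constant on the diagonal. Hence $h(x)=\bbP[x\in\RR_{\0}]$ and
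$\sum_xh(x)=\bbE|\RR_{\0}|$.

Reveal the sets $\RR_x$, $x\in\CC$, one at a time in breadth-first order. Given
the past, each has its original law. By L\'evy's conditional Borel--Cantelli
lemma, the model is recurrent if
\begin{equation}\label{levy}
\bbP\Big[\sum_{x\in\CC}h(x)=\infty\Big]>0 .
\end{equation}

\begin{lem}\label{amen}
Suppose that $\GG$ is amenable, that $\bbE|\RR_{\0}|=\infty$, and that for
some~$s$ the $s$-good sites percolate in~$\GG^s$. Then the model is recurrent.
\end{lem}

\noindent{\it Proof.}
By the Burton--Keane theorem \cite[Section 7.3]{LP}, the infinite cluster of
$s$-good sites is unique. Let $\theta>0$ be the probability that it contains~$\0$.
Harris' inequality gives $\bbP[x\in\CC]\ge\theta^2$ for all~$x$. So the ratios
\[
Z_n=\sum_{x\in\CC\cap B(\0,n)}h(x)\Big/\sum_{x\in B(\0,n)}h(x)\in[0,1]
\]
have mean at least $\theta^2$, and $\bbE\limsup Z_n\ge\theta^2$ by Fatou's lemma.
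The denominators tend to infinity, which proves~(\ref{levy}). \qed

\medskip\noindent{\it Proof of Theorem~\ref{rec}.}
If~(\ref{crit}) holds, then $p_u\ge p_c>0$. Otherwise $\Lambda=\infty$, so
Lemma~\ref{cover} applies to every $p\in(0,1)$ and every~$k$. Fix~$p$.

Suppose first that $\GG$ is amenable. Lemma~\ref{cover}, with $3k$ in place
of~$k$, gives $\bbE|\RR_{\0}|\ge V(3kr)/(2V(r))\ge k/2$ for some~$r$. As $k$ is
arbitrary, $\bbE|\RR_{\0}|=\infty$. With $k=K$, the same lemma and
Proposition~\ref{super} give the other hypothesis of Lemma~\ref{amen}.

Now let $\GG$ be nonamenable, and write $B(S,s)$ for the $s$-neighbourhood of a
set~$S$. There is $\gamma>1$ with $|B(S,s)|\ge\gamma^s|S|$ for all finite~$S$ and
all integers $s\ge1$. Choose $k$ with $\gamma^k\ge8(\Delta+1)$, take $r$ from
Lemma~\ref{cover}, and put $s=kr$. The probability $\alpha$ that a site is
$s$-good satisfies $\alpha\gamma^s\ge4$, by~(\ref{vol}).

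Let $S_0=\{\0\}$, and let $S_{n+1}$ be the set of $s$-good sites in $B(S_n,s)$.
Test sites for goodness one at a time: first~$\0$, then the untested sites of
$B(S_0,s)$, then those of $B(S_1,s)$, and so on. The outcomes can be read from an
i.i.d.\ Bernoulli$(\alpha)$ sequence. With positive probability, every initial
segment of that sequence has a proportion of successes at least $\alpha/2$. On
this event $\0$ is good, the sets $S_n$ increase, and
$|S_{n+1}|\ge\frac\alpha2|B(S_n,s)|\ge2|S_n|$. Therefore
\[
|\CC\cap B(\0,ns)|\ge2^n\qquad\mbox{for all }n .
\]
For each integer $l\ge1$, Lemma~\ref{cover} with $k=ls$ gives $r_l\ge1$ such that
$h\ge\frac12(\Delta+1)^{-r_l}$ on $B(\0,lr_ls)$. On the same event, then,
\[
\sum_{x\in\CC}h(x)\ge\frac12\Big(\frac{2^l}{\Delta+1}\Big)^{r_l}.
\]
Letting $l\to\infty$ gives~(\ref{levy}). \qed

\medskip\noindent{\it Proof of Theorem~\ref{three}.}
Part~(i) is in~\cite{AMP}, and (iii) follows from Theorem~\ref{rec}. In~(ii) we
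have $p_c>0$ by Theorem~\ref{main}, so it remains to show that $p_u<1$.

For every $p\in(0,1)$ we have
$h(x)\ge\frac12\bbP[\eta\ge(2d/p)^{\dist(\0,x)}]$. Summing over~$x$ and using
$\bbE(\log(\eta\vee1))^d=\infty$, we get $\bbE|\RR_{\0}|=\infty$. Also
$\bbE\eta^{1/(d+1)}=\infty$. Hence there are arbitrarily large integers~$r$ with
\[
\bbP[\eta\ge r^{d+1}]\ge r^{-2}\ge1/V(r).
\]
A walk without death from~$\0$ hits any given site of $B(\0,Kr)$ with probability
at least $c\,r^{2-d}$, where $c=c(d)>0$. So $r^{d+1}$ independent such walks cover
this ball with probability at least $1-V(Kr)\exp(-cr^3)$. Fix one of the above
values of~$r$ for which this exceeds $1/2$. By monotone convergence, the covering
probability still exceeds $1/2$ for some $p<1$. For this~$p$ the $Kr$-good sites
have density at least $1/(2V(r))$. Proposition~\ref{super} and Lemma~\ref{amen}
show that the model is recurrent. \qed

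\end{document}
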